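\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\qCh}{qCh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ft}{ft}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbf E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
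\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\cor}[1]{}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Nodal Twistings in Quantum $K$-Theory via Symmetric Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huq-Kuruvilla's theorem on nodal twistings in permutation-equivariant quantum $K$-theory, the result behind her formula for cobordism-valued Gromov--Witten invariants. One Koszul complex and a count of signed permutations replace the adelic Riemann--Roch formalism. The argument covers all genera and all nodal twistings, on top of arbitrary twistings of the other two types. It also supplies a first-order term which is missing from the original statement.
\end{abstract}

\section{Introduction}

For a compact complex manifold $M$, the push-forward to a point in rational complex cobordism is a holomorphic Euler characteristic:
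\[ \pi_*(A)=\chi\big(M;\Ch_K(A)\otimes\Td_K(T_M)\big),\qquad \Td_K(W)=e^{\sum_k\Psi^k(s_kW)/k}. \]
Huq-Kuruvilla \cite{HK} applied the right hand side to moduli spaces of stable maps, obtaining a $K$-theoretic counterpart of the quantum cobordism theory of Coates and Givental \cite{CG}. The virtual tangent bundle of these spaces has three summands. Twistings by two of them were treated by Givental \cite{GXI}. The third is supported on nodal curves, and the main theorem of \cite{HK}, Theorem 3.3 there, describes twisting by any such nodal class as a change of polarization. Its proof is the only one we know of. It passes through the adelic formula of \cite{GIX}, and so through the virtual Kawasaki formula and the twisted fake $K$-theory of the orbifolds $X\times B\Z_M$. It also uses To\"en's Riemann--Roch theorem.

Our proof uses none of these. Its idea can be seen on a single divisor $D$, for which
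\[ e^{\sum_{k>0}z^k\Psi^k(\cO_D)/k}=\sum_{j\geq0}z^j\Sym^j(\cO_D)=\frac{1-z\,\cO(-D)}{1-z}=1+\frac{z}{1-z}\,\cO_D . \]
Near a normal crossing, the product of such expressions is a sum over sets of branches, that is, over sets of nodes. We show that every twisting class may be taken to be a symmetric algebra, expand it over sets of nodes, and cut the curve at those nodes.

The statement in \cite{HK} needs one correction. A symmetry of a curve can exchange the two branches of a node. Such symmetries add a first-order term to the second-order operator of \cite{HK}. The change of polarization is exactly the one found there, but it comes with a translation of the inputs $t_2,t_4,\dots$. Without the translation the formula fails already on $\overline{\M}_{1,1}$, as we check in Section 5.

The ingredients have well-known ancestors. Expansions over sets of nodes by excess intersection are standard in cohomology \cite[Appendix A]{GP}, where nodal twistings were computed in \cite{Co,To}. Inclusion--exclusion over nodes entered quantum $K$-theory in \cite{GW,Lee}. The study of Adams operations through tensor powers is due to Atiyah \cite{At}. K\"ock \cite{Ko} computed tensor powers of a push-forward along a regular embedding, and Lemma \ref{key} is a version of that computation for an immersion. Givental \cite[\S4]{GXI} interprets twisting classes as traces on tensor powers. The count in Section 6.4, and the shape of the resulting operator, are those of Getzler and Kapranov \cite[Theorem 8.13]{GK}. The string and dilaton equations were recently treated in a similar spirit, by equivariant identities proved before taking traces, in \cite{ACHL}.

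The theorem is stated in Section 3, applied in Sections 4 and 5, and proved in Section 6.

\section{Permutation-equivariant \texorpdfstring{$K$}{K}-theoretic invariants}

Let $X$ be a smooth complex projective variety. All $K$-groups have rational coefficients. Classes on $X$ may be algebraic or topological; see the remark at the end of Section 6. As in \cite{HK}, the diagonal $\delta:X\to X\times X$ is assumed to decompose in Poincar\'e-dual bases. Thus $K^0(X\times X)=K^0(X)^{\otimes2}$ and $\delta_*1=\sum\phi_\alpha\otimes\phi^\alpha$. We take the $\phi_\alpha$ to be vector bundles.

The ground $\Q$-algebra $\Lambda$ has Adams operations $\Psi^k$ for $k\neq0$, with $\Psi^rQ=Q^r$ and $\Psi^r\hbar=\hbar^r$ for $r>0$. Inputs lie in $\K_+=K^0(X)\otimes\Lambda[q^{\pm1}]$, and we write $e_a$ for the basis elements $\phi_\alpha q^i$. Following \cite{GIX}, put
\begin{gather}
\mathcal F^g_X=\sum_{n,d}\frac{Q^d}{n!}\sum_{h\in S_n}\str_hH^*\Big(X_{g,n,d};\cO^{vir}\otimes\bigotimes_{i=1}^n\ev_i^*t_{r(i)}(L_i)\Big),\notag\\
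\D_X=\exp\sum_{g\geq0}\sum_{r>0}\frac{\Psi^r}{r}R_r\big(\hbar^{g-1}\mathcal F_X^g\big).\label{D}
\end{gather}
Here $r(i)$ is the length of the cycle of $h$ containing $i$, and $R_r$ replaces each $t_j$ by $t_{rj}$. General inputs are allowed because of the following fact from \cite[\S1]{GIX}.

\begin{lem}\label{add}
Suppose that $h$ cyclically permutes $r$ marked points, or $r$ disjoint pairs of marked points, each carrying a copy of the same complex $v$. With the other factors fixed, the supertrace of $h$ is an additive function of the $K$-class of $v$.
\end{lem}
\begin{proof}
If $v$ is an extension of $v''$ by $v'$, then $v^{\boxtimes r}$ has an invariant filtration whose associated graded is the sum of the $2^r$ products of $v'$ and $v''$. Only the two unmixed products are preserved by $h$, so only they contribute to the trace.
\end{proof}

Scalars come out of an $r$-cycle through $\Psi^r$. Hence, writing $t_r=\sum t_{r,a}e_a$, the potential is a formal power series in the variables
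\[ x_{r,a}=\Psi^r(t_{r,a}), \]
with coefficients in $\Q((\hbar))[[Q]]$. We put $\partial_{r,a}=\partial/\partial x_{r,a}$.

\subsection{Symplectic loop spaces and quantization}

The space $\K$ consists of $K^0(X)\otimes\Lambda$-valued rational functions of $q$ with poles at $0$, $\infty$ and roots of unity. It is the direct sum of $\K_+$ and $\K_-=\{f: f(0)\neq\infty,\ f(\infty)=0\}$. Given pairings $(\,,)_r$ with inverse tensors $\Pi_r$, the space $\K^\infty=\prod_{r>0}\K$ carries the form $\sum_r\Psi^r\Omega_r/r$, where
\[ \Omega_r(f,g)=\sum_{\zeta\text{ a root of unity}}\Res_{q=\zeta}\,(f(q^{-1}),g(q))_r\frac{dq}{q}. \]
The momenta conjugate to the $x_{r,a}$ are $p_{r,a}=\Psi^r\Omega_r(f_r,e_a)/r$. The monomial $p_{r,a}p_{r,b}$ is quantized as $\hbar^r\partial_{r,a}\partial_{r,b}$.

A symmetric tensor $A_r=\sum A_r^{ab}e_a\otimes e_b$ determines the operator of its insertion into $t_r$,
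\begin{equation}\label{Delta}
\Delta_r=r\sum_{a,b}\Psi^r(A_r^{ab})\,\partial_{r,a}\partial_{r,b}.
\end{equation}
The operator $e^{\hbar^r\Delta_r/2}$ quantizes the time-one flow of $\frac r2\sum\Psi^r(A_r^{ab})p_{r,a}p_{r,b}$. This flow fixes $\K_+$ and sends $f\in\K_-$ to $f+\sum\Omega_r(f,e_a)A_r^{ab}e_b$. For $f\in\K_-$ the residue theorem gives
\[ \sum_\zeta\Res_{q=\zeta}\frac{f(q^{-1})}{1-qy}\frac{dq}{q}=f(y). \]
So the image of $f$ is its contraction, using $\Omega_r$, with the kernel
\begin{equation}\label{kernel}
\frac{\Pi_r}{1-L_+L_-}+A_r ,
\end{equation}
where $L_+$ and $L_-$ denote $q$ in the two tensor factors. As in \cite{HK}, we say that $e^{\hbar^r\Delta_r/2}$ changes the negative space to the one labelled by \eqref{kernel}.

\section{The twisting theorem}

A twisting multiplies $\cO^{vir}$ by one or both of the classes
\[ \E_0=\exp\sum_{k\neq0}\frac{\Psi^k}{k}\big(\ft_*\ev^*V_k(L)\big),\qquad \E_1=\exp\sum_{k\neq0}\frac{\Psi^k}{k}\big(\nu_*F_k\big). \]
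In the first, $\ft$ is the universal curve, $L=L_{n+1}$, and $V_k\in\K_+$. This combines type I of \cite{HK}, where $V_k$ is constant in $q$, and type II, where $V_k(1)=0$. The second is a twisting of type III. Here $\nu=\ft\circ i:\cZ\to X_{g,n,d}$ is the locus of nodes, $\nu_*$ is its Gysin map (see Section 6.2), and $F_k$ is a symmetric Laurent polynomial in the cotangent lines $L_\pm$ of the branches, with coefficients in $K^0(X)\otimes\Lambda$ evaluated at the node. Twisted potentials are given by \eqref{D}, where $R_r$ also replaces $V_k,F_k$ by $V_{rk},F_{rk}$.

The two branches of a node are unordered, so $F_k$ is properly an element of $K^0(X)\otimes R(N)\otimes\Lambda$, where $N=(\C^\times)^2\rtimes\Z_2$. Let $\eps$ be the sign character of $\Z_2$, and let $\ell=L_+\otimes L_-$, with $\Z_2$ exchanging the factors. The irreducible representations of $N$ are $\ell^i$, $\eps\ell^i$, and $L_+^iL_-^j+L_+^jL_-^i$ for $i<j$. Symmetric Laurent polynomials are combinations of the first and third kinds. We allow all three.

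For a class $b$ of this kind, $\bar b$ denotes the underlying polynomial, obtained by setting $\eps=1$. We write $b^\sigma\in\K_+$ for its character on the other component of $N$:
\[ (\ell^i)^\sigma=q^i,\qquad(\eps\ell^i)^\sigma=-q^i,\qquad(L_+^iL_-^j+L_+^jL_-^i)^\sigma=0 . \]
Let $\theta=\sum_p\wedge^pT_X^*$. Let $\psi$ be the operation $\Psi^2$ acting on $K^0(X)$ alone, fixing $q$ and $\Lambda$. Its eigenvalues are powers of $2$, so it is invertible. Define
\[ B_r=\frac{\exp\Big(\sum_{k\neq0}\frac{\Psi^k(F_{rk})}{k}(1-\ell^k)\Big)-1}{1-\ell},\qquad C_r=\exp\Big(-\sum_{k\neq0}\frac{\Psi^k}{k}\big(\eps V_{rk}(\eps)\big)\Big). \]
The quotient makes sense because $1-\ell$ divides each $1-\ell^k$ and is not a zero divisor. The $\E_0$-twisted Poincar\'e pairing is $(a,b)_r=\chi(X;ab/\bar C_r)$, and its inverse tensor is $\Pi_r=\bar C_r\sum\phi_\alpha\otimes\phi^\alpha$. If $\E_0$ is absent, then $C_r=1$.

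\begin{thm}\label{main}
Let $\Delta_r$ be the operator \eqref{Delta} of insertion of the tensor $A_r=\bar B_r\Pi_r$, and let
\[ \Theta_r=\sum_a\Psi^r(\gamma_r^a)\,\partial_{2r,a},\qquad\text{where}\quad\sum_a\gamma_r^ae_a=\psi^{-1}\big(\theta\cdot(B_rC_r)^\sigma\big). \]
Then $\D_X^{\E_0\E_1}=\nabla\D_X^{\E_0}$, where
\[ \nabla=\exp\sum_{r>0}\hbar^r\Big(\frac{\Delta_r}{2}+\Theta_r\Big). \]
\end{thm}

By Section 2.1, the second-order part of $\nabla$ changes the negative space in the $r$th component of $\K^\infty$ to the one labelled by
\begin{equation}\label{pol}
\frac{\exp\Big(\sum_{k\neq0}\frac{\Psi^k(\bar F_{rk})}{k}(1-L_+^kL_-^k)\Big)}{1-L_+L_-}\;\Pi_r .
\end{equation}
These are the operator and the polarization of \cite[Theorem 3.3]{HK}. The first-order part commutes with the rest and translates the variables $x_{2r,a}$. It can be viewed as a change of the dilaton shift in the even components.

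\section{Formula for \texorpdfstring{$\D_X^U$}{the cobordism-valued potential}}

Given $s_k\in\Lambda$, put $\Td_r(W)=\exp\sum_{k\neq0}\Psi^k(s_{rk}W)/k$, and define $u$ by $\Td_1(q)=(1-q^{-1})/u(1-q^{-1})$. For universal $s_k$, the class $\Td_1$ is $\Td_K$, with the rank factor dropped as in \cite[\S4.1]{HK}. By definition, the character $\qCh_K$ takes the cobordism-valued potential $\D_X^U$ to the ordinary $K$-theoretic potential twisted by $\Td_1(\mathcal T^{vir})$.

\begin{cor}
Let $\E_0$ be the twisting with $V_k=s_k(T_X-q^{-1})$. Up to a factor independent of $t_1$,
\[ \qCh_K\D_X^U=\big(\nabla\D_X^{\E_0}\big)\big|_{t_2=t_3=\dots=0}, \]
where $\nabla$ is formed from
\[ B_r=\frac{\Td_r(\ell^{-1}-1)-1}{1-\ell},\qquad C_r=\Td_r(1-\eps T_X). \]
The new negative space in the first component is labelled by $\Td_1(T_X)^{-1}\sum\phi_\alpha\otimes\phi^\alpha/u(1-L_+L_-)$.
\end{cor}
\begin{proof}
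By \cite{Co}, $\mathcal T^{vir}=\ft_*(\ev^*T_X-L^{-1})-(\nu_*1)^*$. By \eqref{dual} below, $-(\nu_*1)^*=\nu_*\ell^{-1}$. Apply Theorem \ref{main} with $F_k=s_k\ell^{-1}$. The terms of \eqref{D} with $r>1$ do not involve $t_1$. The last assertion is \eqref{pol} for $r=1$.
\end{proof}

This kernel is the inverse of the cobordism-theoretic pairing divided by $\Ch_Kc_1^U(L_+^*\otimes L_-^*)$. It therefore labels the space $\qCh_K(\mathcal U_-)$ of \cite{HK}.

The passage from $\D_X$ to $\D_X^{\E_0}$ is the subject of \cite[Theorems 1 and 2]{GXI}. Like \cite{HK}, we do not reprove those theorems. They involve the quantized multiplication operator and the dilaton shift given respectively by
\[ \exp\sum_{k\neq0}\frac{\Psi^k(V_{rk}(1))}{k(1-q^k)}\qquad\text{and}\qquad(1-q)\exp\sum_{k\neq0}\frac{\Psi^k(V_{rk}(q)-V_{rk}(1))}{k(1-q^k)}. \]
For our $V_k$ and $r=1$, these equal $\Td_1\big(\frac{T_X-1}{1-q}\big)$ and $(1-q)/\Td_1(q^{-1})=u(1-q)$. This accounts for all three operators in \cite[Theorem 5.1]{HK}.

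\begin{rem}
Since $\nabla$ differentiates in all the $t_r$, the specialization $t_2=t_3=\dots=0$ must come last. In passing from $\D_X$ to $\D_X^{\E_0}$ one must also retain factors depending only on these variables, such as those coming from $X_{0,3,0}$ with two points transposed.
\end{rem}

\section{Examples}

Let $X$ be a point, take inputs independent of $q$, and write $x_r=\Psi^r(t_r)$. Give $\hbar$ weight $2$ and $x_r$ weight $r$, so that $\nabla$ preserves weights. The part of $\D_X$ of weight one comes from $\overline{\M}_{0,3}$ and $\overline{\M}_{1,1}$, and equals
\begin{equation}\label{wt1}
\hbar^{-1}\Big(\frac{x_1^3}{6}+\frac{x_1x_2}{2}+\frac{x_3}{3}\Big)+x_1 .
\end{equation}

\subsection{The first-order term is necessary}

Take $F_1=z$, and let all other $F_k$ and all $V_k$ vanish. Then
\[ \nabla=1+z\hbar\big(\tfrac12\partial_1^2+\partial_2\big)+O(z^2). \]
The coefficient of $zx_1$ in the twisted potential is $\chi(\overline{\M}_{1,1};\nu_*1)=\chi(B\Z_2;\cO)=1$. Applied to \eqref{wt1}, the second-order term gives only $\frac12$, and the first-order term gives the other $\frac12$. Rescaling $\Delta_1$ would not help: it already gives the correct coefficient $\frac18=\frac3{4!}$ of $z\hbar^{-1}x_1^4$, which counts the three boundary points of $\overline{\M}_{0,4}$.

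\subsection{The \texorpdfstring{$\chi_{-y}$}{chi-y}-genus}

Take $\Psi^ky=y^k$, with $s_k=y^{-1}$ for $k<0$ and $s_k=0$ for $k>0$. Then $\Td_r(W)=\sum_p(-y)^p\wedge^pW^*$, so $B_r=y/(1-y)$ and $C_r=1-y$. We obtain the operator of Getzler and Kapranov,
\[ \nabla=\exp\sum_{r>0}(\hbar y)^r\Big(\frac r2\partial_r^2+\partial_{2r}\Big). \]
The logarithmic cotangent bundle $L^2$ of $\overline{\M}_{1,1}$ has no cohomology, so $\E_0$ leaves \eqref{wt1} unchanged. The coefficient of $x_1$ gives $\chi_{-y}(\overline{\M}_{1,1})=1+\frac y2+\frac y2$, as it should for a stack with coarse space $\mathbb P^1$.

\section{Proof of theorem \ref{main}}

\subsection{Reduction to symmetric powers}

Write $V_k=\sum V_{k,a}e_a$ and $F_k=\sum F_{k,b}f_b$, where each $f_b$ is the product of some $\phi_\alpha$ with an irreducible representation of $N$. Both sides of the theorem are universal power series, over $\Q((\hbar))[[Q]]$, in the variables
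\begin{equation}\label{vars}
\Psi^r(t_{r,a}),\qquad\Psi^k(V_{k,a}),\qquad\Psi^k(F_{k,b}).
\end{equation}
Indeed, $\Psi^rR_r$ acts on these variables by multiplying the first index by $r$. To compare two such series we may keep finitely many indices $a,b$ at a time.

Let each $t_{r,a}$ be a sum $z_1+\dots+z_M$ of new variables with $\Psi^kz_i=z_i^k$, using the same sum for all $r$. Do the same for $V_{k,a}$ and $F_{k,b}$ with $k>0$. For $k<0$ use sums $z_1^{-1}+\dots+z_M^{-1}$. Each of these families, and each index $a$ or $b$, gets its own alphabet. The variables \eqref{vars} become the power sums of disjoint alphabets. The first $M$ power sums are algebraically independent and $M$ is arbitrary, so it suffices to prove the theorem for these data.

Regard the $z_i$ as weights of a torus which acts trivially on all spaces. Now every $t_r$ is the same honest vector bundle $t$. The $V_k$ and $F_k$ are honest bundles depending only on the sign of $k$. For a perfect complex $W$ with positive weights, set
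\[ \Sym W=\bigoplus_{j\geq0}(W^{\otimes j})^{S_j},\qquad\text{with class}\quad\exp\sum_{k>0}\frac{\Psi^kW}{k}. \]
Tensor products carry Koszul signs, and a minus sign before a complex means a shift by one. All sums are finite in each weight.

The map $\nu$ is an immersion of codimension one with conormal bundle $\ell$, as recalled below. So duality gives
\begin{equation}\label{dual}
-(\nu_*W)^*=\nu_*(\ell^{-1}W^*).
\end{equation}
Put
\[ F=F_1+\ell^{-1}F_{-1}^*,\qquad\cH=\ft_*\ev^*V_1(L)-\big(\ft_*\ev^*V_{-1}(L)\big)^*,\qquad\eta=-\eps V_1(\eps)+\big(\eps V_{-1}(\eps)\big)^*. \]
These have positive weights. Since $\Psi^{-k}(W)/(-k)=\Psi^k(-W^*)/k$, the classes $B=B_r$ and $C=C_r$ and the twistings are given by
\begin{equation}\label{reduced}
\E_0=\Sym\cH,\qquad\E_1=\Sym(\nu_*F),\qquad C=\Sym\eta,\qquad(1-\ell)B=\Sym\big((1-\ell)F\big)-1 .
\end{equation}

\subsection{Disconnected curves}

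Let $\fM$ be the smooth stack of possibly disconnected prestable curves $\Sigma$ with an unordered set of marked points. Let $\fZ_m$ be the smooth stack of such curves together with an unordered set of $m$ distinct nodes, and put $\fZ=\fZ_1$. On a versal deformation, the smoothing parameters $\tau_1,\tau_2,\dots$ of the nodes are part of a coordinate system, and $\fZ$ is the disjoint union of the divisors $\tau_i=0$. Its conormal bundle is $\ell$.

Let $\M\to\fM$ be the stack of stable maps to $X$. We give it its standard derived structure, with relative tangent complex $\ft_*\ev^*T_X$ \cite{STV}. The alternating sum of the homology sheaves of $\cO_\M$ is Lee's class $\cO^{vir}$ \cite{MR,Kh}. Thus $\chi(\M;W)$ is the virtual Euler characteristic of a perfect complex $W$. All functors and fibre products below are derived, so base change and the K\"unneth formula hold without transversality assumptions. The maps
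\[ \nu_m:\cZ_m=\M\times_\fM\fZ_m\longrightarrow\M \]
are finite and of finite Tor-dimension. The Gysin map $\nu_*$ is the push-forward along $\nu=\nu_1$.

Let $\M^{[p]}$ be the same stack with $p$ additional, numbered, marked points. Let $\mathbf t$ be the tensor product of the bundles $\ev_i^*t(L_i)$ over the unnumbered points. For a complex $W$ on $\M^{[p]}$, put
\[ \br{W}=H^*\big(\M^{[p]};\Sym\cH\otimes\mathbf t\otimes W\big). \]
In supertraces on this space we record torus weights, and weight each component of $\M^{[p]}$ by $\hbar^{-\chi(\cO_\Sigma)}Q^d$.

\begin{lem}\label{disc}
We have $\D_X^{\E_0}=\sdim\br{1}$ and $\D_X^{\E_0\E_1}=\sdim\br{\Sym(\nu_*F)}$. If $w\in S_p$ has cycles of lengths $r_1,\dots,r_s$, and $e_{a_i}$ is placed at each point of the $i$th cycle, then
\begin{equation}\label{deriv}
\str_w\br{e_{a_1}^{\boxtimes r_1}\boxtimes\dots\boxtimes e_{a_s}^{\boxtimes r_s}}=\prod_{i=1}^s(r_i\partial_{r_i,a_i})\,\D_X^{\E_0}.
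\end{equation}
\end{lem}
\begin{proof}
We have $\M=\bigsqcup_{c\geq0}[\M_\circ^c/S_c]$, where $\M_\circ=\bigsqcup[X_{g,n,d}/S_n]$. Both $\cH$ and $\nu_*F$ are direct sums over the connected components of $\Sigma$, so their symmetric algebras are external products. By the K\"unneth formula, the cohomology on $\M$ is the symmetric algebra of the cohomology on $\M_\circ$. The latter has the twisted series $\sum\hbar^{g-1}\mathcal F_X^g$ as its character, because averaging over $S_n$ extracts invariants. Since $R_r$ does not change our data, \eqref{D} is the character of this symmetric algebra.

Now compute $\sdim\br{1}$ by numbering all marked points, averaging over their permutations, and expanding with Lemma \ref{add}. The coefficient of $\prod x_{r,a}^{n_{r,a}}/(r^{n_{r,a}}n_{r,a}!)$ is the supertrace of a permutation having $n_{r,a}$ cycles of length $r$ with input $e_a$. This holds for all alphabets, hence for independent variables $x_{r,a}$. So $r\partial_{r,a}$ adds one $r$-cycle with input $e_a$, which is \eqref{deriv}.
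\end{proof}

\subsection{Symmetric powers of a nodal class}

For a nonempty finite set $I$, let $W_I$ be the kernel of the sum map $\C^I\to\C$. Define graded $N$-equivariant bundles on $X$ by
\[ P_I=F^{\otimes I}\otimes\wedge^\bullet(\ell\otimes W_I),\qquad\cB_i=\big(P_{\{1,\dots,i\}}\big)^{S_i},\qquad\cB=\bigoplus_{i\geq1}\cB_i, \]
with $\wedge^p$ in homological degree $p$. Since $W_I\oplus\C=\C^I$, we have $P_I\otimes\wedge^\bullet\ell=(F\otimes\wedge^\bullet\ell)^{\otimes I}$. Taking invariants gives $(1-\ell)\cB_i=\Sym^i((1-\ell)F)$. By \eqref{reduced}, the class of $\cB$ is $B$.

\begin{lem}\label{key}
In the $K$-theory of $\M$,
\[ \Sym(\nu_*F)=\sum_{m\geq0}\nu_{m*}\big(\cB^{\boxtimes m}\big). \]
\end{lem}
\begin{proof}
The complex $(\nu_*F)^{\otimes j}$ is the push-forward of $F^{\boxtimes j}$ from $\M\times_\fM\fZ^j$, where $\fZ^j$ is the $j$th fibre power of $\fZ$ over $\fM$. A point of $\fZ^j$ is a curve with a list of $j$ nodes, possibly with repetitions. The underlying classical stack is therefore a disjoint union over partitions $\pi$ of the set $\{1,\dots,j\}$. The piece $\fZ_\pi$ classifies curves with distinct nodes labelled by the blocks $I\in\pi$.

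Locally along $\fZ_\pi$, the structure sheaf of $\fZ^j$ is the Koszul complex of the smoothing parameters $\tau_I$ of these nodes, with $\tau_I$ listed $|I|$ times. After subtracting repeated entries, this list becomes a regular sequence followed by zeros. So the homology is the exterior algebra on the excess conormal bundle
\[ \ker\Big(\bigoplus_{I\in\pi}\ell_I\otimes\C^I\longrightarrow\bigoplus_{I\in\pi}\ell_I\Big)=\bigoplus_{I\in\pi}\ell_I\otimes W_I . \]
This identification is canonical, hence global and $S_j$-equivariant.

Take the finite filtration of $\cO_{\fZ^j}$ by truncations, whose graded pieces are these homology sheaves. Pull it back to $\M\times_\fM\fZ^j$, tensor with $F^{\boxtimes j}$, and push forward. With $\nu_\pi:\M\times_\fM\fZ_\pi\to\M$ the projection, we get the $S_j$-equivariant equality
\[ (\nu_*F)^{\otimes j}=\sum_\pi\nu_{\pi*}\Big(\bigotimes_{I\in\pi}P_I\Big), \]
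where $P_I$ is placed at the node labelled by $I$.

Now take $S_j$-invariants. The partitions with $m_i$ blocks of size $i$ form one orbit, with stabilizer $\prod_i(S_i^{m_i}\rtimes S_{m_i})$. They contribute the $\prod S_{m_i}$-invariants in the push-forward of $\boxtimes_i\cB_i^{\boxtimes m_i}$ from the stack of maps with $m=\sum m_i$ numbered distinct nodes. This is the summand of $\nu_{m*}(\cB^{\boxtimes m})$ in which each $\cB_i$ occurs $m_i$ times. Summing over all $(m_i)$ proves the lemma.
\end{proof}

\subsection{Cutting the nodes}

Let $G_m=\Z_2^m\rtimes S_m$ act on $m$ pairs of points. Normalize the curve at the $m$ chosen nodes, $\rho:\tilde\Sigma\to\Sigma$, and mark their preimages. This gives a map
\begin{equation}\label{cut}
\cZ_m\longrightarrow\big[(\M^{[2m]}\times_{X^{2m}}X^m)/G_m\big].
\end{equation}
For a bundle $W$ on the universal curve over $\cZ_m$ we have the normalization sequence
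\begin{equation}\label{norm}
0\to W\to\rho_*\rho^*W\to\bigoplus_{\text{chosen nodes}}\eps\otimes W|_{\text{node}}\to0 .
\end{equation}
The sign $\eps$ appears because the last map is the difference of the values on the two branches. The map \eqref{cut} is an isomorphism on classical stacks. By \eqref{norm} for $W=\ev^*T_X$, it is also an isomorphism on tangent complexes relative to $\fZ_m$. So it is an equivalence. This is the usual cutting-edges property (compare \cite{Lee} and \cite[Theorem 5.2]{PY}).

The bundle $L$ is the logarithmic dualizing sheaf. It pulls back to that of $\tilde\Sigma$, and the residue identifies its fibre at a node with $\eps$. So \eqref{norm} shows that $\nu_m^*\cH$ is the sum of the class $\cH$ of $\tilde\Sigma$ and one copy of $\eta$ for each chosen node. Hence
\[ \nu_m^*\Sym\cH=\Sym\cH\otimes C^{\boxtimes m}. \]
Also $\chi(\cO_{\tilde\Sigma})=\chi(\cO_\Sigma)+m$. Put $\Gamma=\delta_*(\cB\otimes C)$, an $N$-equivariant complex on $X\times X$. Lemmas \ref{disc} and \ref{key}, the projection formula, and base change along \eqref{cut} give
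\begin{equation}\label{wick}
\D_X^{\E_0\E_1}=\sum_{m\geq0}\frac{\hbar^m}{|G_m|}\sum_{w\in G_m}\str_w\br{\Gamma^{\boxtimes m}}.
\end{equation}

To evaluate the traces, we write $\Gamma$ in terms of squares of inputs. Symmetric tensors are spanned by squares of honest bundles. So we may choose bundles $v_i,v_j'\in\K_+$ of torus weight zero, and scalars $c_i,d_j$, such that
\[ \bar B\bar C\sum\phi_\alpha\otimes\phi^\alpha=\sum_ic_i\,v_i\otimes v_i,\qquad\psi^{-1}\big(\theta\cdot(BC)^\sigma\big)=\sum_jd_j\,v_j' . \]

\begin{lem}\label{squares}
In the $N$-equivariant $K$-theory of $X\times X$,
\[ \Gamma=\frac{1+\eps}{2}\sum_ic_i\,v_i^{\boxtimes2}+\frac{1-\eps}{2}\sum_jd_j\,(v_j')^{\boxtimes2}. \]
\end{lem}
\begin{proof}
Multiplication by $1+\eps$ is restriction to $(\C^\times)^2$ followed by induction. The classes $\Gamma$ and $\sum c_iv_i^{\boxtimes2}$ have the same restriction, so they agree after multiplication by $1+\eps$.

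Decompose any $N$-equivariant class into weight spaces $W_{ij}L_+^iL_-^j$. The part with $i\neq j$ is induced, so $1-\eps$ kills it. Each $W_{ii}$ is a $\Z_2$-equivariant class on $X\times X$. The localization theorem \cite{Se,Th} says that restriction to the fixed locus is injective on $(1-\eps)K^0_{\Z_2}(X\times X)$. Thus $(1-\eps)W$ is determined by $(\delta^*W)^\sigma$.

The diagonal has conormal bundle $\eps T_X^*$, so $(\delta^*\Gamma)^\sigma=\theta\cdot(BC)^\sigma$. For a bundle $v$ we have $(\delta^*v^{\boxtimes2})^\sigma=\psi(v)$, since $\Sym^2-\wedge^2=\Psi^2$. Hence $\Gamma$ and $\sum d_j(v_j')^{\boxtimes2}$ agree after multiplication by $1-\eps$.
\end{proof}

Fix $w\in G_m$, and consider a cycle of $r$ pairs permuted by $w$. Call it positive if $w^r$ fixes the points of these pairs, and negative if $w^r$ exchanges the two points of each. By Lemma \ref{add}, we may substitute Lemma \ref{squares} into each cycle separately and expand $\Psi^r$-linearly. The factor $\eps$ contributes $+1$ on a positive cycle and $-1$ on a negative one. Now apply \eqref{deriv}.
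\begin{itemize}
\item On a positive cycle only the first sum survives. The marked points form two $r$-cycles, each with input $v_i$. The contribution is $r^2\sum\Psi^r(A_r^{ab})\partial_{r,a}\partial_{r,b}=r\Delta_r$.
\item On a negative cycle only the second sum survives. The marked points form one $2r$-cycle with input $v_j'$. The contribution is $2r\sum\Psi^r(\gamma_r^a)\partial_{2r,a}=2r\Theta_r$.
\end{itemize}
Over a given element of $S_m$, all choices of signs for its cycles occur equally often in $G_m$. So the proportion of elements with $a_r$ positive and $b_r$ negative cycles of length $r$, for each $r$, is $1/\prod_r(2r)^{a_r+b_r}a_r!\,b_r!$. Therefore \eqref{wick} equals
\[ \prod_{r>0}\Bigg(\sum_{a_r,b_r\geq0}\frac{(\hbar^r\cdot r\Delta_r)^{a_r}\,(\hbar^r\cdot2r\Theta_r)^{b_r}}{(2r)^{a_r+b_r}\,a_r!\,b_r!}\Bigg)\D_X^{\E_0}=\exp\Big(\sum_{r>0}\hbar^r\Big(\frac{\Delta_r}{2}+\Theta_r\Big)\Big)\D_X^{\E_0}. \]
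This proves Theorem \ref{main}.\qed

\begin{rem}
We wrote the proof for algebraic bundles on $X$. Duals of push-forwards are again push-forwards, and their tensor products are push-forwards from fibre products. So every Euler characteristic above is a sum of terms $\chi(e_*W\otimes\Phi)$. Here $e$ is an evaluation map to a finite quotient of some $X^p$, the complex $W$ is algebraic and does not involve the chosen classes on $X$, and $\Phi$ is built from those classes. This expression also makes sense for topological classes. The filtration in Lemma \ref{key}, the equivalence \eqref{cut} and the sequence \eqref{norm} concern only $W$, while Lemmas \ref{add} and \ref{squares} hold in both theories. The same proof therefore applies to topological $K^0(X)$.
\end{rem}

\end{document}
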